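\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Limits of Public Good Provision\\ under Position Uncertainty and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When actions are observed accurately, uncertainty about the order of moves lets $N$ selfish players provide a public good at a rate of return close to $2$. We determine the return needed when actions are misread with a fixed probability, optimizing over all orders of play and all rules about who observes whom. If all observers share the same errors, the threshold is an explicit constant times $\sqrt N$, and we find the exact limiting share of contributions attainable above it. Three groups moving in random order reach efficiency whenever any protocol does. If observers err independently and cannot communicate, the threshold is $N^{1/4}$ when they see totals and $N^{1/8}$ when they see individual actions, up to logarithmic factors. No bounded return survives either kind of noise.

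\medskip
\noindent\textbf{Keywords}: Public Goods, Position Uncertainty, Private Monitoring, Information Design.

\noindent\textbf{JEL Codes}: C72, D82, H41
\end{abstract}

\section{Introduction}

A selfish player who moves only once has a single reason to pay for a public good: her payment may induce others to pay. Gallice and Monz\'on (2019) show that this reason suffices when players do not know their place in line. A rate of return slightly above $2$ then supports full contribution in an arbitrarily large population. Anwar, Bruno, Foucart and SenGupta (2023) extend the result to groups whose members move together. Both arguments need one defection to be noticed. In a large population with imperfect observation, however, apparent defections occur all the time.

This paper determines how much cooperation remains possible. We fix a probability that an action is misread, however small, and ask which rate of return $r$ is needed under the best possible organization of the $N$ players.

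The first contribution concerns \emph{common noise}, where each action leaves one possibly incorrect record. Below an explicit multiple of $\sqrt N$, nobody contributes in any equilibrium of any protocol, even with a mediator. Above it, we compute the largest attainable share of contributions and give a protocol that attains it. Noise also reverses the role of groups. In Anwar et al.\ (2023), larger groups tighten the condition for cooperation. With noise, individuals with bounded samples need $r$ proportional to $N$, while three large groups reach efficiency as soon as any protocol can.

The second contribution concerns \emph{private noise}, where each observer makes her own errors. A large audience now knows, collectively, almost exactly what a player did, so one might hope that a bounded return suffices. We prove that it never does. The obstacle is that too few players can be given an incentive to act on what they saw. The threshold is $N^{1/4}$ if samples report totals, as in the two papers above, and $N^{1/8}$ if they may report individual actions. In both cases we prove impossibility for all protocols and construct nearly efficient equilibria that match it up to logarithmic factors.

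The paper belongs to the literature on designing the order of moves and the information of movers (Nishihara, 1997; Doval and Ely, 2020). It is closest to work showing that few players can be pivotal in a noisy population (Mailath and Postlewaite, 1990; Fudenberg, Levine and Pesendorfer, 1998; Al-Najjar and Smorodinsky, 2000; Sugaya and Wolitzky, 2026). The order $\sqrt N$ in our first result is familiar from that work; we add the exact threshold and frontier. Those arguments attach the noise to the player being observed, so they do not cover private noise. The $\chi^2$ bound of Sugaya and Wolitzky (2023) allows private monitoring, but under private noise the relevant divergence grows exponentially with the number of observers. Our construction borrows the idea of disciplining monitors through secret randomization from Rahman (2012), the use of indifference under private monitoring from Ely and V\"alim\"aki (2002), and the approximation of a distribution by a noisy random code from Wyner (1975) and Han and Verd\'u (1993).

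\section{The Model}

Each of $N$ players moves once and either contributes ($a_i=1$) or defects ($a_i=0$). With $G=\sum_j a_j$ and $1<r<N$, player $i$ receives
\[
\frac rN\,G-a_i .
\]
We write $L=N/r$. A player's \emph{influence} at a history is the expected value of $G$ if she contributes minus its expected value if she defects. It includes her own unit. Contributing is optimal exactly when her expected influence, given her information, is at least $L$.

Fix an error probability $\eps\in(0,1/2)$. A \emph{protocol} begins with Nature drawing a hidden variable $\omega$ from a finite set, with an arbitrary, commonly known distribution. It continues in one of two ways.

Under \emph{common noise}, each action generates one record, which is wrong with probability $\eps$, independently across actions. In each period a mediator selects a player who has not yet moved and sends her a message. Both choices are arbitrary functions of $\omega$ and the earlier records. The player sees only the message. This case also covers mistakes in execution, since making payoffs depend on records rather than actions changes expected payoffs by a positive affine transformation.

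Under \emph{private noise}, $\omega$ determines the order of play and gives each player a \emph{label} and an ordered \emph{list} of distinct predecessors. The label is an arbitrary private signal about $\omega$ and includes the length of the list. The player sees her label and a \emph{sample}: the string of listed actions, each flipped with probability $\eps$. Flips are independent across observers and across actions. There is no other communication. In a \emph{count protocol}, she sees her label and only the number of ones in her sample.

The game of Anwar et al.\ (2023), which we call the \emph{group game}, can be played with either kind of noise. Players are split at random into $b$ groups of size $n$. The groups move in random order, and each sees the total of the $m$ preceding groups, or of all preceding groups if there are fewer, together with the number of groups sampled. Gallice and Monz\'on (2019) study $n=1$. Under private noise the group game is a count protocol.

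Our impossibility results hold for all Nash equilibria, pure or mixed. Our constructions are sequential equilibria (Kreps and Wilson, 1982). In fact the two notions coincide here, because noise gives every information set positive probability. All limits are taken as $N\to\infty$ with $\eps$ fixed, and $r$ may depend on $N$.

\section{Results}

We treat common noise first and private noise second. Proofs are in the Appendix.

Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$. Let $\alpha\approx0.6388$ be the unique root in $(0,1)$ of $\alpha^3\Phi(\alpha)=(1-\alpha^2)\phi(\alpha)$. Define
\[
\chi=\frac{1-2\eps}{\sqrt{\eps(1-\eps)}},\qquad
v(x)=\begin{cases}x+\alpha\,\dfrac{\E(Z-x)_+^3}{\E(Z+\alpha)_+^3},&x\ge-\alpha,\\[1ex]0,&x<-\alpha.\end{cases}
\]

\begin{proposition}[Common Noise]\label{p:common}
Let $g^*$ be the supremum of $\E G$ over all protocols with common noise and all their equilibria. Suppose that $\sqrt N/(\chi r)\to\lambda\in[0,\infty]$.
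\begin{enumerate}
\item If $\lambda>\alpha$, then $g^*=0$ for all large $N$.
\item If $\lambda\le\alpha$, then
\[
\frac{g^*}{N}\longrightarrow F(\lambda)=\inf_{x>-\lambda}\frac{v(x)}{x+\lambda}.
\]
Here $F(0)=1$, $F(\alpha)=0$, and $0<F<1$ in between. The limit is attained by calling players in uniformly random order and telling each only whether the campaign is still open.
\end{enumerate}
\end{proposition}

Cooperation therefore begins at $r\sim\sqrt N/(\alpha\chi)$, which is about $0.38\sqrt N$ for a five percent error rate. The attainable share is about $60$ percent at $1.8$ times the threshold. It tends to one if and only if $r/\sqrt N\to\infty$. The optimal mediator keeps a running score of good and bad records and closes the campaign when the score is too low for the number of players who remain.

Large groups make the mediator unnecessary for efficiency.

\begin{proposition}[Groups]\label{p:groups}
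Consider the group game with common noise.
\begin{enumerate}
\item If $r<N/\bigl(1+nm(2\eps)^{-nm}\bigr)$, nobody contributes in any equilibrium.
\item Fix $b\ge3$ and $m=1$. If $r/\sqrt N\to\infty$ and $r\le N-1$, then for large $N$ there are pure sequential equilibria in which everyone contributes with probability tending to one.
\end{enumerate}
\end{proposition}

With bounded samples, noise erases a defection after a bounded number of moves on average. A large group instead averages its members' errors. A quota on its recorded total is then rarely missed, yet each member remains pivotal with probability close to order $N^{-1/2}$.

We now turn to private noise. In the next two statements, set $\kappa=1/4$ for the class of count protocols and $\kappa=1/8$ for the class of all protocols with private noise.

\begin{proposition}[Private Noise: Impossibility]\label{p:imp}
If $N$ is large and $r\le N^{\kappa}/\log N$, then $\E G\le1/N$ in every equilibrium of every protocol in the class.
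\end{proposition}

\begin{proposition}[Private Noise: Efficiency]\label{p:pos}
If $r\ge N^{\kappa}\log^4N$ and $r=o(N)$, then some protocol in the class has a pure sequential equilibrium in which $(1-o(1))N$ players contribute with certainty.
\end{proposition}

The exponents come from two opposing constraints. Suppose that $K$ players react substantially to their samples. Each passes on only one bit, so a typical defection changes the probability of punishment by at most about $\sqrt{K/N}$. Deterrence requires a change of $1/r$, and hence $K\gtrsim N/r^2$. But a player who reacts to a noisy sample acts randomly, and only about $r^2$ random actions can each have influence $N/r$. With counts this gives $K\lesssim r^2$, so $r\gtrsim N^{1/4}$.

Itemized samples relax the second constraint. A player with little influence will still react if, after some samples, she suspects that she has a different role, one with high influence and nearly predictable behavior. An isoperimetric inequality shows that this confusion can multiply $K$ by at most about $\sqrt N$, which gives $r\gtrsim N^{1/8}$. A random code attains this factor.

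\section{Conclusion}

Position uncertainty can sustain cooperation under noise, but the required return grows as a power of the population. The power is $1/2$ when errors are shared, $1/4$ when they are private and players see totals, and $1/8$ when they are private and players see individual actions. In each case the private return $r/N$ may still vanish.

The protocols for common noise are simple enough for a fundraiser to use. Those for private noise rely on finely tuned beliefs, and their purpose is to show that the exponents in Proposition~\ref{p:imp} cannot be improved. We have not determined the logarithmic factors, or whether equal groups attain the exponent $1/4$.

\section*{References}
\begin{enumerate}\small\setlength{\itemsep}{0pt}
\item Al-Najjar, N., \& Smorodinsky, R. (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory}, 92.
\item Anwar, C. M. S., Bruno, J., Foucart, R., \& SenGupta, S. (2023). Efficient public good provision between and within groups. arXiv:2303.10514.
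\item Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics}, 35.
\item Doval, L., \& Ely, J. (2020). Sequential information design. \emph{Econometrica}, 88.
\item Ely, J., \& V\"alim\"aki, J. (2002). A robust folk theorem for the prisoner's dilemma. \emph{Journal of Economic Theory}, 102.
\item Fudenberg, D., Levine, D., \& Pesendorfer, W. (1998). When are nonanonymous players negligible? \emph{Journal of Economic Theory}, 79.
\item Gallice, A., \& Monz\'on, I. (2019). Co-operation in social dilemmas through position uncertainty. \emph{Economic Journal}, 129.
\item Han, T. S., \& Verd\'u, S. (1993). Approximation theory of output statistics. \emph{IEEE Transactions on Information Theory}, 39.
\item Kreps, D., \& Wilson, R. (1982). Sequential equilibria. \emph{Econometrica}, 50.
\item Mailath, G., \& Postlewaite, A. (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 57.
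\item Miroshnichenko, T. P. (1975). Optimal stopping of the integral of a Wiener process. \emph{Theory of Probability and Its Applications}, 20.
\item Nishihara, K. (1997). A resolution of $N$-person prisoners' dilemma. \emph{Economic Theory}, 10.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Rahman, D. (2012). But who will monitor the monitor? \emph{American Economic Review}, 102.
\item Sugaya, T., \& Wolitzky, A. (2023). Monitoring versus discounting in repeated games. \emph{Econometrica}, 91.
\item Sugaya, T., \& Wolitzky, A. (2026). Repeated games with many players. Working paper.
\item Talagrand, M. (1993). Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geometric and Functional Analysis}, 3.
\item Wyner, A. (1975). The common information of two dependent random variables. \emph{IEEE Transactions on Information Theory}, 21.
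\end{enumerate}

\appendix
\numberwithin{equation}{section}
\section{Proofs}

Throughout, $N$ is large, and $c,C$ are positive constants that depend only on $\eps$ and may change from line to line. A quantity is \emph{negligible}, written $\eta$, if it is uniformly $O(N^{-p})$ for every $p$.

We use the local central limit theorem in the following form. A sum of $s$ independent Bernoulli variables with parameters in $[\eps,1-\eps]$ takes each value with probability $O(s^{-1/2})$. For large $s$, it takes each integer value within $O(\sqrt s)$ of its mean with probability at least a constant times $s^{-1/2}$.

\subsection{Proof of Proposition~\ref{p:common}}

Let $P_a$ be the law of the record of action $a$, and give a record $R$ the score $\xi=1-P_0(R)/P_1(R)$. Under $P_1$ the score is bounded, with mean $0$ and variance $\chi^2$. Let $S_t$ be the random walk with these increments and $S_0=0$.

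\begin{lemma}\label{l:stop}
In every equilibrium, $G$ is distributed as a possibly randomized stopping time $\tau\le N$ of $S$ such that
\begin{equation}\label{e:IC}
\E\sum_{t=0}^{\tau-1}S_t\ge(L-1)\,\E\tau.
\end{equation}
Conversely, every stopping time $\tau\le N$ satisfying \eqref{e:IC} is the number of contributions in an equilibrium of a protocol with uniformly random order and messages ``open'' and ``closed.''
\end{lemma}

\begin{proof}
Include the players' randomizations in $\omega$, so that each action is a function of $\omega$ and earlier records. Let $\xi_i$ be the score of player $i$'s record. If she switches to always defecting, the law of $\omega$ and the records is multiplied by the density $1-a_i\xi_i$. Since $\E[a_i\xi_i]=0$, the others' expected contributions fall by $\E[Ga_i\xi_i]$. The deviation is unprofitable exactly when
\begin{equation}\label{e:ICi}
\E[Ga_i\xi_i]\ge(L-1)\E a_i.
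\end{equation}
Draw the records of successive contributors from one i.i.d.\ sequence and those of successive defectors from another. The event $\{G>t\}$ is determined by $\omega$, the second sequence, and the first $t$ terms of the first. Thus $\tau=G$ is a randomized stopping time and $\sum_i a_i\xi_i=S_\tau$. Summing \eqref{e:ICi} gives \eqref{e:IC}, because optional sampling yields
\[
\E[\tau S_\tau]=\sum_{t\ge0}\E[\mathbf 1_{\tau>t}S_\tau]=\sum_{t\ge0}\E[\mathbf 1_{\tau>t}S_t].
\]
For the converse, send ``open'' to the first $\tau$ players, and let players contribute only after that message. After ``closed,'' influence is $1<L$. After ``open,'' the incentive constraint is \eqref{e:ICi}, which by symmetry is equivalent to \eqref{e:IC}.
\end{proof}

Put $Y_t=S_t/(\chi\sqrt N)$ and
\[
v_N(x)=\max_{\tau\le N}\frac1N\,\E\sum_{t=0}^{\tau-1}(x+Y_t).
\]
This function is convex and nondecreasing, and randomizing $\tau$ does not raise it.

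\begin{lemma}
The function $v$ is continuously differentiable and is strictly convex on $[-\alpha,\infty)$. Moreover, $v_N(x)\to v(x)$ for every $x$.
\end{lemma}

\begin{proof}
We have
\[
\E(Z+\alpha)_+^2=(1+\alpha^2)\Phi(\alpha)+\alpha\phi(\alpha),\qquad
\E(Z+\alpha)_+^3=(\alpha^3+3\alpha)\Phi(\alpha)+(\alpha^2+2)\phi(\alpha).
\]
The equation for $\alpha$ therefore gives $v(-\alpha)=v'(-\alpha)=0$. Clearly $v''>0$ on $(-\alpha,\infty)$, so $v\ge0$.

Next, $v(x)=\sup_{\tau\le1}\E\int_0^\tau(x+W_t)\,dt$ for a Brownian motion $W$. This stopping problem is classical (Miroshnichenko, 1975), and the verification is short. The function $U(s,x)=s^{3/2}v(x/\sqrt s)$ is nonnegative, is $C^1$ with locally bounded second derivatives for $s>0$, and vanishes as $s\to0$. For $x>-\alpha\sqrt s$ it equals $sx$ plus a multiple of $\E(W_s-x)_+^3$. So $x+\frac12U_{xx}-U_s$ is zero above this boundary and equals $x<0$ below it. By It\^o's formula, $U(1-t,x+W_t)+\int_0^t(x+W_u)\,du$ is a supermartingale, and a martingale until $U$ first vanishes. The claim follows.

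Finally, round stopping times up to the next of $k$ evenly spaced dates. For fixed $x$, this changes both the discrete and the Brownian value by $O(1/k)$, uniformly in $N\ge k$. For fixed $k$, the restricted values come from $k$ steps of backward induction with uniformly Lipschitz functions, and each step converges by the central limit theorem. Let $N\to\infty$ and then $k\to\infty$.
\end{proof}

Condition \eqref{e:IC} reads $\E\sum_{t<\tau}(Y_t-\lambda_N)\ge0$, where $\lambda_N=(L-1)/(\chi\sqrt N)\to\lambda$.

\emph{Part 1.} Choose $\delta>0$ with $\alpha+3\delta<\lambda$, and let $\sigma$ be the first time that $|Y_t|\ge\delta$. Up to and including time $\sigma$, we have $Y_t-\lambda_N\le-\alpha$. On $\{\sigma<\tau\}$, the conditional expected sum from $\sigma$ onward is thus at most $Nv_N(-\alpha)$. Also
\[
\delta^2\Pr(\sigma<\tau)\le\E Y_{\sigma\wedge\tau}^2=\E[\sigma\wedge\tau]/N.
\]
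Hence $0\le\bigl(-\alpha+v_N(-\alpha)/\delta^2\bigr)\E[\sigma\wedge\tau]$. Since $v_N(-\alpha)\to0$ and $\sigma\ge1$, this forces $\tau=0$.

\emph{Part 2.} Condition \eqref{e:IC} implies $(x+\lambda_N)\E\tau/N\le v_N(x)$, so $\limsup g^*/N\le F(\lambda)$. Since $v(-\alpha)=v'(-\alpha)=0$, we have $F(\alpha)=0$.

Let $\lambda<\alpha$ and $h(x)=v(x)-(x+\lambda)v'(x)$. On $[-\lambda,\infty)$, $h$ decreases strictly from $v(-\lambda)>0$ to the limit $-\lambda$. Fix $x>-\lambda$ with $h(x)>0$ and let $\tau_N$ attain $v_N(x)$. Then $\E\tau_N/N$ is a subgradient of $v_N$ at $x$, so it converges to $v'(x)$. Consequently
\[
\frac1N\,\E\sum_{t<\tau_N}(Y_t-\lambda_N)\to h(x)>0,
\]
and Lemma~\ref{l:stop} gives $\liminf g^*/N\ge v'(x)$. If $\lambda>0$, let $x$ increase to the zero $x^*$ of $h$. There $v'(x^*)=v(x^*)/(x^*+\lambda)\ge F(\lambda)$ and $0<v'(x^*)<1$. If $\lambda=0$, let $x\to\infty$, so that $v'(x)\to1\ge F(0)$. \qed

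\subsection{Proof of Proposition~\ref{p:groups}}

\emph{Part 1.} Generate each record as a fair coin with probability $2\eps$ and as the true action otherwise. Use the same randomness in the two plays that follow a given player's two actions. Divide the later groups into blocks of $m$. Once all $nm$ records in a block are coins, the two plays agree from then on. The expected number of blocks up to and including that one is at most $(2\eps)^{-nm}$. Every influence is therefore at most $1+nm(2\eps)^{-nm}<L$.

\emph{Part 2.} Let the first group contribute, and let every other group contribute if and only if its sample is at least $Q=\lfloor(1-\eps)n-z_N\sqrt n\rfloor$. Since $L=o(\sqrt n)$, we can let $z_N\to\infty$ so slowly that $Q\sim(1-\eps)n$ and
\[
\Delta:=(1-2\eps)\Pr\bigl(\mathrm{Bin}(n-1,1-\eps)=Q-1\bigr)\ge\frac{(b-1)L}{n}.
\]
All groups contribute with probability tending to one. Strategies are monotone, so influences are nonnegative. A member of a contributing group other than the last has influence at least $n\Delta\ge(b-1)L$. This covers the first group.

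The sample has law $\mathrm{Bin}(n,1-\eps)$ in position $2$, and is a mixture of that law and $\mathrm{Bin}(n,\eps)$ in later positions. After a sample of at least $Q>n/2$, position $2$ is thus a most likely position. Its probability is at least $1/(b-1)$, so contributing is optimal. After a sample below $Q$, the rest of the group defects and influence is at most $1+Ne^{-cn}<L$. \qed

\subsection{Proof of Proposition~\ref{p:imp}}

Consider a player with a list of length $s\le N$ who contributes on a set $A\subseteq\{0,1\}^s$ of samples. Call the string $x$ of listed actions her \emph{pattern}, and let $P_x$ be the law of her sample. Put
\[
f(x)=P_x(A),\qquad w(x)=f(x)(1-f(x)).
\]
Changing one coordinate of $x$ or of $y$ changes $P_x(y)$ by a factor of at most $(1-\eps)/\eps$.

The player does not know $x$, so she does not know the variance $w(x)$ of her own action. The key step is to find a function of her sample that tracks $w(x)$ for all $x$ at once.

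\begin{lemma}\label{l:weight}
There is a function $u:\{0,1\}^s\to[0,3]$, vanishing outside $A$, such that for every $x$
\[
\E_xu\le Cw(x)+\eta\qquad\text{and}\qquad w(x)\le C\Lambda\,\E_xu+\eta,
\]
with $\Lambda=\sqrt N$. If $A$ depends only on the count, then $u$ can be chosen to depend only on the count, with $\Lambda=\log^2N$.
\end{lemma}

\begin{proof}
Take a maximal matching among the edges of the cube that join $A$ to its complement. Let $U\subseteq A$ and $U'\subseteq A^c$ be the matched points, and set $u=\mathbf 1_U$. The probabilities $P_x(U)$ and $P_x(U')$ are within a constant factor of each other. Hence $P_x(U)\le C\min\{f,1-f\}\le Cw$.

Talagrand's (1993) isoperimetric inequality implies the following. For the product measure with bias $\eps$ and any set $T$,
\[
\E\sqrt{d_T}\ge c\Pr(T)(1-\Pr(T)),
\]
where $d_T(y)$ counts the neighbors of $y$ outside $T$ if $y\in T$, and is zero otherwise. This applies to $P_x$ after reflecting coordinates. Take $T=A\cup U'$. By maximality of the matching, $d_T$ vanishes outside $U\cup U'$. Therefore
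\[
w\le P_x(U')+P_x(T)(1-P_x(T))\le C\sqrt s\,P_x(U),
\]
which proves the first claim.

Now suppose that $A$ depends only on the count. If $s\le\log^4N$, average the preceding $u$ over all permutations of the coordinates. Since $w$ is permutation invariant, both bounds are preserved.

If $s>\log^4N$, divide the integers into consecutive blocks of length $\lfloor\sqrt s/\log N\rfloor$. Let $\rho_j$ be the fraction of counts in block $j$ at which the player contributes. At each such count in block $j$, set $u=\sum_{|i-j|\le1}(1-\rho_i)$.

Fix $x$. Let $p$ be the law of the count and $p_j$ the mass of block $j$. Call a block \emph{central} if it comes within $\sqrt s\log N$ of the mean. There are $O(\log^2N)$ central blocks, and the others have negligible total mass by Hoeffding's inequality.

A sum of independent Bernoulli variables is unimodal, with modes within one of its mean (Darroch, 1964). Tilting $p(y)$ by $e^{ty}$, with $|t|\le1$, gives the law of another such sum and moves the mean by at least $c|t|s$. For $t=\pm C\log N/\sqrt s$, the tilted laws are thus increasing and decreasing, respectively, within $2\sqrt s\log N$ of the original mean. In that range $|\log(p(y+1)/p(y))|\le C\log N/\sqrt s$. It follows that $p$ varies by at most a constant factor over a central block and its two neighbors.

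This gives $\E_xu\le C(1-f)+\eta$. Together with $\E_xu\le3f$, it proves the first bound.

For the second, number the blocks so that block $0$ contains a mode. Let $j'$ be the neighbor of $j$ in the direction of $0$, with $0'=0$, and put
\[
e_j=\rho_j(1-\rho_{j'})+\rho_{j'}(1-\rho_j).
\]
Summing over central blocks, we have $\E_xu\ge c\sum_jp_je_j$. Suppose that $\rho_0\le1/2$. Then $\rho_0\le e_0$ and $|\rho_j-\rho_{j'}|\le e_j$, so $\rho_j$ is at most the sum of $e_i$ over $i$ from $0$ to $j$. For those $i$, unimodality gives $p_j\le Cp_i$. Thus
\[
w\le f\le C\sum_jp_j\rho_j+\eta\le C\log^2N\sum_ip_ie_i+\eta.
\]
If $\rho_0>1/2$, the same argument bounds $1-f$.
\end{proof}

The next lemma limits the information that one action can pass on. It is a version of the level-1 inequality (see O'Donnell, 2014). Let $x^i$ be $x$ with coordinate $i$ flipped, and let $\mathrm{kl}$ be the relative entropy between Bernoulli laws.

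\begin{lemma}\label{l:level}
For every $x$, $\ \sum_i\mathrm{kl}\bigl(f(x)\,\|\,f(x^i)\bigr)\le Cw(x)\log N+CN^{-5}$.
\end{lemma}

\begin{proof}
If $A$ is empty or the whole cube, the sum is zero. Otherwise assume $0<f=f(x)\le1/2$, by symmetry. Put $d_i=f(x)-f(x^i)=\E_x[\mathbf 1_A\xi_i]$, where the variables $\xi_i=1-P_{x^i}/P_x$ are independent, centered and bounded under $P_x$. If $d\ne0$, the sum $T=\sum_id_i\xi_i/\|d\|_2$ satisfies $\E_xe^{tT}\le e^{Ct^2}$. Jensen's inequality gives
\[
t\|d\|_2/f=t\,\E_x[T\mid A]\le\log(1/f)+Ct^2.
\]
Optimizing over $t$ yields $\|d\|_2^2\le Cf^2\log(1/f)$. The $i$th relative entropy is at most $d_i^2/w(x^i)\le Cd_i^2/f$, so the sum is at most $Cf\log(1/f)$. Treating $f\ge N^{-6}$ and $f<N^{-6}$ separately finishes the proof.
\end{proof}

Take an equilibrium with $g=\E G>1/N$. Include each player's realized pure strategy in $\omega$ and in her own label. Every such strategy is a best reply. For the player in position $t$, let $X_t$ be her action, and let $f_t$, $w_t$ and $I_t$ be its mean, its variance and her influence given $\omega$ and $X_1,\dots,X_{t-1}$. We bound $V=\sum_t\E w_t$ from above and from below.

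\emph{Few players act randomly.} The martingale $\E[G\mid\omega,X_1,\dots,X_t]$ has increments $(X_t-f_t)I_t$. Hence
\[
\sum_t\E[w_tI_t^2]\le\E G^2\le Ng.
\]
For each player and label, choose $u$ from Lemma~\ref{l:weight}. Let $\beta_t$ be the conditional mean of $u$ for the player in position $t$, given $\omega$ and earlier actions, and put $\beta=\sum_t\E\beta_t$. Wherever $u>0$ the player contributes, so her expected influence is at least $L$. Weighting these constraints by $u$ and summing gives
\[
L\beta\le\sum_t\E[\beta_tI_t]\le\beta^{1/2}\Bigl(\sum_t\E[\beta_tI_t^2]\Bigr)^{1/2}\le\beta^{1/2}(CNg+\eta)^{1/2}.
\]
Since $Ng/L^2\ge N^{-2}$, negligible terms can be absorbed, and Lemma~\ref{l:weight} gives
\begin{equation}\label{e:V}
V\le C\Lambda Ng/L^2.
\end{equation}

\emph{Many players must act randomly.} Given $\omega$ and the actions before $t$, let $P$ and $Q$ be the laws of the later actions after $X_t=1$ and $X_t=0$. Let $D_t$ be the relative entropy of $P$ with respect to $Q$. The total variation distance is at most $\sqrt{D_t}$, so $I_t-1\le N\sqrt{D_t}$. Summing the incentive constraints of all contributors gives
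\[
(L-1)g\le\sum_t\E[X_t(I_t-1)]\le N\Bigl(g\sum_t\E[X_tD_t]\Bigr)^{1/2}.
\]
Expand each $D_t$ by the chain rule. On $\{X_t=1\}$, $P$ is the equilibrium continuation. The term for a later player is therefore the equilibrium expectation of $X_t\,\mathrm{kl}(f(x)\|f(x^i))$, where $x$ is her pattern and $i$ is the place of player $t$ in her list. It is zero if player $t$ is not listed. Collecting terms by observer, Lemma~\ref{l:level} gives
\[
\sum_t\E[X_tD_t]\le CV\log N+CN^{-4}.
\]
Combining the last two displays with \eqref{e:V} yields $L^2(L-1)^2\le C\Lambda N^3\log N$. As $L\ge2$, this means
\[
r^4\ge\frac{cN}{\Lambda\log N}.
\]
For both values of $\Lambda$, this contradicts $r\le N^\kappa/\log N$. \qed

\subsection{Proof of Proposition~\ref{p:pos}}

We refer to $\kappa=1/4$ as the \emph{count case} and to $\kappa=1/8$ as the \emph{itemized case}. Put
\[
\theta=\log^{-2}N,\quad M=\lfloor\theta N\rfloor,\quad K=\lfloor M^{1-2\kappa}\rfloor,\quad H=H(N)=\theta^{2-\kappa}N^{1-\kappa}\sim\theta\sqrt{MK}.
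\]

\begin{lemma}\label{l:build}
There is $c_0>0$ such that, if $N$ is large and $c_0H/4\le L\le c_0H$, some protocol in the class has a pure sequential equilibrium in which $N-O(N/\log N)$ players always contribute.
\end{lemma}

The lemma implies the proposition. Indeed, the hypotheses give $L\to\infty$ and $L=o(H(N))$. The function $H$ is eventually increasing. Let $N'\le N$ be the least size in that range with $c_0H(N')\ge L$, so that $N'\to\infty$. Split the players into communities with sizes between $N'$ and $2N'$. Each size satisfies the condition of the lemma for this $L$. Incentives depend only on $L$ and on influences, so we can run the protocols independently in the different communities.

We prove the lemma in four steps.

\paragraph{Step 1: The protocol.}
Let $k\sim\log^2N$ be odd and put $B=M-K-k\sim M$. The following roles are assigned by a uniformly random permutation and move in the order listed.
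\begin{enumerate}
\item \emph{Donors} contribute and \emph{free riders} defect. Both know their role and observe nobody. There are $\lceil N/\log N\rceil$ free riders. Everyone without another role is a donor, so there are $N-O(N/\log N)$ donors.
\item There are $M$ \emph{understudies}: $K$ with a monitor's label, $k$ with a herald's label and $B$ with a closer's label. Each follows the rule for her label.
\item Each of $K$ \emph{monitors} observes $M$ earlier players and decides whether to \emph{approve}.
\item One \emph{chair} observes the monitors. She contributes if and only if she perceives at least $K(\eps+(1-2\eps)\bar\pi)$ approvals, where $\bar\pi$ is a monitor's ex ante probability of approval.
\item Each of $k$ \emph{heralds} observes the chair and copies what she sees.
\item Each of $B$ \emph{closers} observes the heralds and copies the majority of her sample.
\item There are $\lceil N/\log N\rceil$ \emph{reserves}, whom nobody observes. Until Step 4 they know their role and defect.
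\end{enumerate}
To \emph{assign a pattern} $x$ to a player is to fill her list with distinct, uniformly chosen donors at the ones of $x$ and free riders at the zeros. All draws below are independent across observers.

Each monitor has a target $z\in\{0,1\}^M$. Put $\eps'=\eps+(1-2\eps)\theta$ and $j_0=\lfloor\eps'M\rfloor$, and write $|y-z|$ for Hamming distance.

In the count case, $z$ consists of ones. The monitor approves a sample $y$ if $|y-z|\le j_0$. She contributes if and only if she approves.

In the itemized case, put
\[
\ell(j)=2^M(\eps')^j(1-\eps')^{M-j},\qquad J=\lceil\ell(j_0)\rceil.
\]
Since $\ell(j_0)\ge1$, we have $\ell(j_0)\le J\le2\ell(j_0)$. A monitor's label contains a code of $J$ independent uniform words $z^1,\dots,z^J$. Her target is one of them, chosen uniformly and not disclosed. She approves if
\begin{equation}\label{e:rule}
\sum_{i=1}^J\ell(|y-z^i|)>4J.
\end{equation}
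In this case she \emph{defects} if and only if she approves, and the chair reads her action accordingly.

Let $\mu_a$ be the law of the heralds' actions when the chair plays $a$. Understudy closers are assigned patterns drawn from $\mu_1$, and understudy heralds a fair bit. Understudy monitors are assigned $M$ i.i.d.\ bits, with mean $1-\theta$ in the count case. In the itemized case the bits are fair and independent of the understudy's code. The understudies' actions are then independent. Let $q_i$ be the probability that understudy $i$ defects.

It remains to fill a monitor's list. If $z_i=0$, slot $i$ holds a donor with probability $\theta$ and a free rider otherwise. If $z_i=1$, it holds understudy $i$ with probability $\theta$, a free rider with probability $\theta(1-q_i)$, and a donor otherwise. These choices are independent across slots, and the donors and free riders are distinct and uniformly chosen. Under the prescribed play, her pattern therefore differs from $z$ independently in each slot with probability $\theta$. Her sample differs from $z$ independently in each slot with probability $\eps'$.

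\paragraph{Step 2: Properties of the monitors' rule.}
Given her target and sample, a monitor approves with a probability $\psi(|y-z|)$. We claim that $\psi$ is nonincreasing and falls by at least $2/3$ between $j_0-C$ and $j_0+1$. This is clear in the count case. In the itemized case, the other $J-1$ words add to \eqref{e:rule} a sum $R$ of i.i.d.\ terms with mean one, whose law does not depend on $(y,z)$. So $\psi(j)=\Pr(\ell(j)+R>4J)$. Markov's inequality gives $\psi(j_0)\le1/3$. Since $\ell$ decreases geometrically, $\psi(j_0-C)=1$.

Suppose that $d$ slots other than a given one differ from the target. Making the given slot agree with the target raises the approval probability by
\[
\gamma(d)=(1-2\eps)\,\E[\psi(T)-\psi(T+1)],\qquad T\sim\mathrm{Bin}(M-1-d,\eps)+\mathrm{Bin}(d,1-\eps).
\]
The local limit theorem gives
\begin{equation}\label{e:gamma}
0\le\gamma(d)\le C/\sqrt M\ \text{ for all }d,\qquad\gamma(d)\ge c/\sqrt M\ \text{ if }|d-\theta M|\le\sqrt M.
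\end{equation}

Next, an understudy monitor in the itemized case rarely defects. Fix any sample $y$. A uniform word is at distance $j$ from $y$ with probability $p(j)/\ell(j)$, where $p(j)\le C/\sqrt M$ is the $\mathrm{Bin}(M,\eps')$ mass function. The probability that some word is within distance $j_0$ is at most
\[
J\sum_{j\le j_0}p(j)/\ell(j)\le C/\sqrt M.
\]
The sum in \eqref{e:rule}, restricted to distances above $j_0$, has mean at most $J$ and variance at most
\[
J\sum_{j>j_0}p(j)\ell(j)\le CJ^2/\sqrt M.
\]
By Chebyshev's inequality, she defects with probability at most $C/\sqrt M$. This probability, taken over her code, is the same for all $y$.

Under $\mu_a$, each bit of a closer's sample equals $a$ with probability $(1-\eps)^2+\eps^2>1/2$. The probability that her majority differs from $a$, or that one bit decides it, is negligible. In both cases we conclude that
\begin{equation}\label{e:q}
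\sum_{i=1}^Mq_i\le CM/K.
\end{equation}

\paragraph{Step 3: Influences.}
We establish the following estimates.
\begin{enumerate}
\item[(a)] A donor's expected influence is at least $cH$. A free rider's is at most $o(H)$.
\item[(b)] An understudy's expected influence, given her label and pattern, lies in $[cH,CH]$.
\item[(c)] At every history, influence lies in $[-o(H),CH/\theta]$ for a monitor, in $[M/2,N]$ for the chair, and in $[1,N]$ for a herald. It equals $1$ for a closer.
\end{enumerate}

For (c), closers copy the chair up to negligible error, and the rules of heralds and closers are monotone. A monitor is pivotal for the chair with probability at most $C/\sqrt K$, because of the chair's own observation errors. Her effect on others is thus at most $CM/\sqrt K$ in absolute value. In the count case this effect is nonnegative and $O(H/\theta)$. In the itemized case it is $O(M^{5/8})=o(H)$.

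For (a) and (b), let $\mathbf a$ be the vector of actions of donors, free riders and understudies. Given any $\mathbf a$, and averaging over their codes, lists and errors, the monitors approve independently with a common probability $\pi(\mathbf a)$. The chair then contributes with probability $\Psi(\pi(\mathbf a))$, where $\Psi$ is a binomial tail. By the local limit theorem,
\begin{equation}\label{e:Psi}
0\le\Psi'\le C\sqrt K,\qquad\Psi'(\pi)\ge c\sqrt K\ \text{ if }|\pi-\bar\pi|\le K^{-1/2}.
\end{equation}
The closers' expected contributions are affine in $\Psi$, with slope $(1-o(1))M$.

Let $\Delta_j(\mathbf a)$ be the change in $\pi$ when $a_j$ goes from $0$ to $1$. This removes a disagreement with the target if $j$ occupies a slot with $z_i=1$, and creates one if she occupies a slot with $z_i=0$. For a given monitor, a donor or understudy occupies a slot of the first kind with probability between $\theta/3$ and $2\theta$, and one of the second kind with probability $O(\theta^2)$. A free rider occupies a slot of the first kind with probability at most $\theta^2\log N=o(\theta)$. Put $\delta=\theta/\sqrt M$. By \eqref{e:gamma}, uniformly in $\mathbf a$,
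\begin{equation}\label{e:Delta}
-o(\delta)\le\Delta_j\le C\delta\ \text{ for donors and understudies},\qquad\Delta_j\le o(\delta)\ \text{ for free riders}.
\end{equation}
Under the prescribed play, the number of disagreements is $\mathrm{Bin}(M,\theta)$, which is within $\sqrt M-1$ of $\theta M$ with probability $1-o(1)$. This remains true given that $j$ occupies a slot with $z_i=1$. For an understudy this follows from independence of the slots, and for a donor from symmetry among donors. So \eqref{e:gamma} gives $\E\Delta_j\ge c\delta$ for both roles.

The Efron--Stein inequality, \eqref{e:q} and \eqref{e:Delta} give
\[
\operatorname{Var}\pi(\mathbf a)\le C\delta^2\sum_iq_i\le C\theta^2/K.
\]
Hence $|\pi(\mathbf a)-\bar\pi|\le K^{-1/2}/2$ with probability $1-o(1)$. Also $\delta=o(K^{-1/2})$ and $M\sqrt K\delta\sim H$. Now hold the other coordinates of $\mathbf a$ at their prescribed distribution. By \eqref{e:Psi} and \eqref{e:Delta}, the effect of $a_j$ on the closers lies in $[cH,CH]$ for a donor or understudy, and is at most $o(H)$ for a free rider. The effect on the contributions of the monitors, chair and heralds is at most $K+1+k=o(H)$. An understudy's label and pattern affect others only through her action, so (b) follows.

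A deviation by a donor or free rider also changes the probabilities with which understudies defect, although their actions remain independent. The absolute changes sum to $o(1)$:
\begin{itemize}
\item For understudy monitors in the itemized case there is no change, by Step 2.
\item In the count case, each lists the deviator with probability at most $1/\log N$, so their total is at most $CK/(\sqrt M\log N)$.
\item For understudy heralds the total is at most $k\log N/N$. For understudy closers it is negligible.
\end{itemize}
By \eqref{e:Psi} and \eqref{e:Delta}, changing one understudy's action changes expected contributions by $O(H)$ at any $\mathbf a$. This channel therefore adds $o(H)$, which proves (a).

\paragraph{Step 4: Incentives.}
Choose $c_0$ so small that the lower bounds in (a) and (b) are at least $10L$. We now use the reserves to make the rules of monitors, chair, heralds and closers optimal.

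Fix one of these four kinds of label. Call a pair $(\text{label},x)$, with $x$ a pattern, a \emph{state}. Let $\sigma(\text{label},x)$ be the expected sum of $I-L$ over all players in that state, where $I$ is influence. Roles are assigned uniformly, so the gain from contributing after a label and a sample $y$ has the sign of
\begin{equation}\label{e:sign}
\sum_x\sigma(\text{label},x)P_x(y).
\end{equation}
In the count case one also sums over the strings $y$ with the observed count.

For the chair, $\sigma\ge0$ by (c). For each of the other three kinds, let $n_0\in\{K,k,B\}$ be the number of players in the actual role. Let $\nu$ be the law of the state of one such player and $\mu$ that of an understudy. By (b) and (c),
\[
\sigma\ge n_0L(9\mu-2\nu).
\]
In each case this gives $\sigma\ge\sigma_0$, for a function $\sigma_0$ that makes the prescribed rule optimal when substituted in \eqref{e:sign}:
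\begin{itemize}
\item For the chair, for heralds (where $\nu\le2\mu$), and for monitors in the count case (where $\nu=\mu$), take $\sigma_0=0$. Every rule is then optimal.
\item For closers, $\mu=\mu_1$ and $\nu\le\mu_0+\mu_1$. Take $\sigma_0=2BL(\mu_1-\mu_0)$. Then \eqref{e:sign} is positive when most of the sample is ones and negative otherwise.
\item For monitors in the itemized case, take $\sigma_0=2KL(4\mu-\nu)$. Then \eqref{e:sign} is a positive multiple of $4J-\sum_i\ell(|y-z^i|)$, as \eqref{e:rule} requires.
\end{itemize}

Give reserves these labels and assign them patterns so that the expected number of reserves in each state is $(\sigma-\sigma_0)/(L-1)$. If this measure has total mass $T$, it can be realized with $\lceil T\rceil$ reserves, each of whom keeps her reserve label with the leftover probability. A relabeled reserve follows the rule for her label. Her influence is $1$, and she observes only donors and free riders. The influences in (b) and (c) are therefore unchanged, and $\sigma$ is replaced by exactly $\sigma_0$.

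By (b) and (c), the number of reserves used as monitors, chair or heralds is $O(K/\theta+kN/H)=o(H)$. The expected number used as closers with pattern $x$ is at most $CM(\mu_0+\mu_1)(x)$. In all, $O(M)$ reserves are needed, so there are enough. One bit decides a majority with negligible probability under $\mu_0$ and $\mu_1$. The reserves thus change the influence of a donor or free rider by only $o(H)$. By (a), donors prefer to contribute and free riders prefer to defect. Reserves who keep their label also prefer to defect.

Every information set has positive probability, and the prescribed action is optimal at each of them. The strategies, with Bayesian beliefs, form a sequential equilibrium in which all donors contribute. This proves Lemma~\ref{l:build} and the proposition. \qed

\end{document}
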